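\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ee}{\mathbf e}
\newcommand{\mnr}[1]{\det\nolimits_{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Gelfand-Zetlin matrix elements by Laplace's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the asymptotic formula of Ioos for the matrix
elements of irreducible representations of $U(n)$ in Gelfand-Zetlin bases.
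Schur orthogonality writes each matrix element as an integral of a product of
minors, and the formula follows from Laplace's method and a factorization of
the Hessian. The computation supplies a shift of the Lagrangian tori which is
missing from the original statement, and gives exponential decay when the
tori are disjoint.
\end{abstract}

\section{Introduction}

Fix an integer $n\geq2$, set $N=n(n-1)/2$, and embed each unitary group $U(k)$
in $U(k+1)$ as the upper-left block. Write $V(\ell)$ for the unitary
irreducible representation with highest weight $\ell$. By Weyl's branching
rule \cite[Th.\,8.1.1]{GW09}, for $\ell\in\Z^{k+1}$ the restriction of
$V(\ell)$ to $U(k)$ contains exactly once each $V(\nu)$ such that
$\nu\in\Z^k$ \emph{interlaces} $\ell$, that is
\begin{equation}
\ell_1\geq\nu_1\geq\ell_2\geq\cdots\geq\nu_k\geq\ell_{k+1}\,,
\end{equation}
and contains nothing else. For $\ell\in\Z^n$, the space $V(\ell)$ therefore
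splits into orthogonal lines, indexed by the set $\Gamma_\ell\subset\Z^N$ of
arrays $\nu=(\nu^{(1)},\dots,\nu^{(n-1)})$ in which each row
$\nu^{(k)}\in\Z^k$ interlaces the next, with $\nu^{(n)}:=\ell$. A choice of a
unit vector $e_\nu$ in each line is a \emph{Gelfand-Zetlin basis}.

On the classical side, we identify vectors with diagonal matrices, and call a
vector \emph{regular} if it is strictly decreasing. Fix a regular
$\lambda\in\Z^n$. Its \emph{coadjoint orbit} is the manifold $X$ of Hermitian
matrices with spectrum $\lambda$, with the symplectic form
\begin{equation}
\omega_x([\xi,x],[\zeta,x])=\frac1{2\pi\ii}\Tr(x[\xi,\zeta])\,,
\qquad \xi,\zeta\in\uu(n)\,.
\end{equation}
The \emph{Gelfand-Zetlin system} $M=(M_1,\dots,M_N):X\to\R^N$ of Guillemin
and Sternberg \cite{GS83} lists the ordered eigenvalues of the upper-left
$k\times k$ corners of $x$, for $k<n$. Let $\Delta^0\subset\R^N$ be the
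interior of the Gelfand-Zetlin polytope, formed by the real arrays $v$ which
interlace strictly, with $v^{(n)}:=\lambda$. For $v\in\Delta^0$, the fibre
$\Lambda_v=M^{-1}(v)$ is a Lagrangian torus, with angle coordinates
$\theta\in(\R/\Z)^N$ described in Proposition \ref{angleprop}.

Set $\rho=(n-1,\dots,1,0)$, and let $v_p,w_p\in\frac1p\Gamma_{p\lambda-\rho}$
converge to $v,w\in\Delta^0$ as $p\to+\infty$. We shift these sequences by
setting
\begin{equation}\label{shift}
\hat v_p=v_p+\frac\sigma p\,,\qquad\hat w_p=w_p+\frac\sigma p\,,
\qquad\text{where}\quad\sigma^{(k)}_j=\frac{n+k}2-j\,.
\end{equation}
The same formula gives $\sigma^{(n)}=\rho$, so that \eqref{shift} extends to
the lower rows the shift already present in the top row.

Let $g\in U(n)$, and suppose for a moment that $g\Lambda_v$ and $\Lambda_w$
meet transversally. For $(v',w')$ in a small ball around $(v,w)$, the set
$g\Lambda_{v'}\cap\Lambda_{w'}$ consists of finitely many transverse points
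depending smoothly on $(v',w')$, which we call \emph{branches}. Fix a branch
$x_0$, and join it to each branch $x$ by a path in $g\Lambda_{v'}$ and by a
path in $\Lambda_{w'}$, both varying continuously with $(v',w')$. Let
$\eta(x)$ be the symplectic area of a disk bounded by the first path followed
by the reverse of the second. Let $\delta\theta(x),\delta\theta'(x)\in\R^N$ be
the increments of the angle coordinates of $g\Lambda_{v'}$ and $\Lambda_{w'}$
along these paths, and set
\begin{equation}
D(x)=\det\big(\{g_*M_j,M_k\}(x)\big)_{1\leq j,k\leq N}\,.
\end{equation}
Hermitian products are linear in the first variable. We prove the following
form of the main theorem of Ioos \cite[Th.\,1.1]{Ioo24}.

\begin{theorem}\label{mainth}
Let $\{e_\nu\}$ be a Gelfand-Zetlin basis of $V(p\lambda-\rho)$ for each $p$,
and let $g\in U(n)$. If $g\Lambda_v\cap\Lambda_w=\emptyset$, there are
$C,\beta>0$ such that for all $p$,
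\begin{equation}\label{decay}
|\langle ge_{pv_p},e_{pw_p}\rangle|\leq Ce^{-\beta p}\,.
\end{equation}
If $g\Lambda_v$ and $\Lambda_w$ meet transversally, there are complex numbers
$u_p$ of modulus $1$, and $\kappa(x)\in\Z/4\Z$ depending only on the branch
$x$, such that as $p\to+\infty$,
\begin{align}
u_p\,p^{\frac{n(n-1)}4}\langle ge_{pv_p},e_{pw_p}\rangle
&=\sum_{x\in g\Lambda_{\hat v_p}\cap\Lambda_{\hat w_p}}
\frac{\ii^{\,\kappa(x)}e^{2\pi\ii\,p\eta(x)}}{|D(x)|^{1/2}}+O(p^{-1})
\label{mainfla}\\
&=\sum_{x\in g\Lambda_{v_p}\cap\Lambda_{w_p}}
\frac{\ii^{\,\kappa(x)}e^{2\pi\ii\,(p\eta(x)+\varepsilon(x))}}{|D(x)|^{1/2}}
+O(p^{-1})\,,\label{mainfla2}
\end{align}
where $\varepsilon(x)=\sigma\cdot(\delta\theta'(x)-\delta\theta(x))$.
\end{theorem}

The factor $u_p$ disappears when the phases of the two vectors are suitably
chosen, which is how the result is phrased in \cite{Ioo24}. The estimate
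\eqref{decay} improves the bound $O(p^{-\infty})$ given there.

There is one correction. The formula printed in \cite{Ioo24} is
\eqref{mainfla} on the unshifted tori, that is \eqref{mainfla2} without
$\varepsilon(x)$. In that form it fails already for $n=2$, as we check by hand
in Section \ref{shiftsec}. The shift is visible in the eigenvalues computed in
\cite[\S\,5.1]{Ioo24}, and is absorbed into an error $O(p^{-1})$ in
\cite[\S\,5.3]{Ioo24}, but it contributes to $p\eta(x)$ at order $1$. For
$n=2$ it is the familiar shift by $1/2$ in the asymptotics of Wigner's
$d$-matrices \cite{LY09}. The second theorem of \cite{Ioo24}, on the singular
weight $(1,0,\dots,0)$, is a separate statement which we do not treat.

The proof in \cite{Ioo24} uses the Borel-Weil theorem, the Harish-Chandra
isomorphism and Berezin-Toeplitz quantization to realize the $e_\nu$ as joint
eigenvectors of Toeplitz operators. It then invokes the theorems of Charles
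\cite{Cha03,Cha06,Cha10} which describe such eigenvectors as Lagrangian states
and compute their products. Formulas of the same shape for other integrable
systems are given by Detcherry \cite{Det18} and Reshetikhin \cite{Res18}. Our
proof needs none of this. Beyond highest weight theory and the branching rule,
it uses only Schur orthogonality and Laplace's method at a nondegenerate
maximum.

In Section \ref{systsec}, we parametrize the tori $\Lambda_v$ by products of
matrices. These are the classical coordinates of Guillemin and Sternberg
\cite{GS83} and of Alekseev, Faddeev and Shatashvili \cite{AFS88}, and we
include the short proofs. In Section \ref{bassec}, we obtain $e_\nu$ exactly
by averaging coherent states \cite{Per72} over $U(1),\dots,U(n-1)$. The idea
of applying stationary phase to explicit invariant vectors comes from Roberts'
work on $6j$-symbols \cite{Rob99}, and group averages of coherent states are a
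standard tool for spin networks \cite{LS07,BDFGH09}. The usual obstacle in
that approach is the determinant of the Hessian, see \cite{CM15,KS13}. In
Section \ref{asysec}, we remove it by writing the Hessian as a product of two
matrices. The first cancels the normalization constants and produces the shift
$\sigma$, and the second produces $D(x)$.

\section{Gelfand-Zetlin systems}\label{systsec}

This section collects the symplectic geometry that we need.

\subsection{Coadjoint orbits}

Let $T_k\subset U(k)$ be the diagonal torus, and set $d_k=k(k-1)/2$. We write
$\ee(\theta)=\diag(e^{2\pi\ii\theta_j})$ for $\theta\in\R^k$, and
$t^\nu=\prod_jt_{jj}^{\nu_j}$ for $t\in T_k$ and $\nu\in\Z^k$. The dot product
is always bilinear. For a regular $\ell\in\R^k$, define
\begin{equation}
z_\ell:\uu(k)\to\C^{d_k}\,,\qquad
z_\ell(Y)=\Big(\sqrt{(\ell_j-\ell_i)/\pi}\;Y_{ij}\Big)_{i>j}\,.
\end{equation}
Expanding the trace gives
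\begin{equation}\label{darboux}
\im\big(z_\ell(Y)\cdot\overline{z_\ell(Z)}\big)
=\frac1{2\pi\ii}\Tr(\ell\,[Y,Z])\,.
\end{equation}
Hence at $x=a\lambda a^{-1}$, the map $[aYa^{-1},x]\mapsto z_\lambda(Y)$
defines Darboux coordinates on $T_xX$, which we call \emph{attached to} $a$.
The \emph{$\ell$-coordinates} on $\uu(k)$ are the diagonal entries of
$Y/(2\pi\ii)$ together with the real and imaginary parts of $z_\ell(Y)$.

We also use the left-invariant form
$\alpha=\frac1{2\pi\ii}\Tr(\lambda\,a^{-1}da)$ on $U(n)$. By the
Maurer-Cartan equation, $-d\alpha$ is the pullback of $\omega$ by
$a\mapsto a\lambda a^{-1}$.

\subsection{Action-angle coordinates}

\begin{prop}\label{borderprop}
Let $\ell\in\R^k$ strictly interlace $\tilde\ell\in\R^{k+1}$. There is a real
orthogonal matrix $b\in O(k+1)$, depending smoothly on $(\ell,\tilde\ell)$,
such that $t\mapsto(tb)\tilde\ell(tb)^{-1}$ is a bijection from $T_k$ onto the
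set of Hermitian matrices with spectrum $\tilde\ell$ and corner $\ell$.
\end{prop}
\begin{proof}
The characteristic polynomial of
$\left(\begin{smallmatrix}\ell&y\\y^*&y_0\end{smallmatrix}\right)$ is
$(\zeta-y_0)\prod_j(\zeta-\ell_j)-\sum_j|y_j|^2\prod_{i\neq j}(\zeta-\ell_i)$.
Comparing traces and values at the $\ell_j$, we see that the spectrum is
$\tilde\ell$ if and only if $y_0=\Tr\tilde\ell-\Tr\ell$ and
\[
|y_j|^2=-\prod_i(\ell_j-\tilde\ell_i)\Big/\prod_{i\neq j}(\ell_j-\ell_i)
\qquad\text{for all }j\,.
\]
These numbers are positive by interlacing, so the solutions form one free
orbit of $T_k$. The solution with all $y_j>0$ is real symmetric. Take for the
$i^{\text{th}}$ column of $b$ the normalization of its eigenvector
$\big(\frac{y_1}{\tilde\ell_i-\ell_1},\dots,\frac{y_k}{\tilde\ell_i-\ell_k},1\big)$.
\end{proof}

For $v\in\Delta^0$, let $b_k$ be the matrix associated with
$(v^{(k)},v^{(k+1)})$. As $b_kv^{(k+1)}b_k^{-1}$ has corner $v^{(k)}$, we have
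\begin{equation}\label{corner}
\Tr(v^{(k+1)}\,b_k^{-1}Yb_k)=\Tr(v^{(k)}Y)\qquad\text{for all }Y\in\uu(k)\,.
\end{equation}
For $\theta=(\theta^{(1)},\dots,\theta^{(n-1)})\in\R^N$, set
$t_k=\ee(\theta^{(k)})$ and
\begin{equation}
a(v,\theta)=t_1b_1t_2b_2\cdots t_{n-1}b_{n-1}\in U(n)\,.
\end{equation}

\begin{prop}\label{angleprop}
The map $(v,\theta)\mapsto a(v,\theta)\lambda\,a(v,\theta)^{-1}$ is a
diffeomorphism from $\Delta^0\times(\R/\Z)^N$ onto $M^{-1}(\Delta^0)$, with
$M=v$, and $a^*\alpha=v\cdot d\theta$. In particular
$\omega=\sum_jd\theta_j\wedge dM_j$, so that $\partial_{\theta_j}$ is the
Hamiltonian vector field of $M_j$.
\end{prop}
\begin{proof}
Set $a_1=1$ and $a_{k+1}=a_kt_kb_k$. By Proposition \ref{borderprop}, the
Hermitian matrices with spectrum $v^{(k+1)}$ and corner $a_kv^{(k)}a_k^{-1}$
are the $a_{k+1}v^{(k+1)}a_{k+1}^{-1}$, each for a unique $t_k$. By induction,
the map is bijective and $M=v$. Next,
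\begin{equation}\label{recursion}
a_{k+1}^{-1}da_{k+1}
=b_k^{-1}\big(t_k^{-1}(a_k^{-1}da_k)t_k+2\pi\ii\,d\theta^{(k)}\big)b_k
+b_k^{-1}db_k\,.
\end{equation}
The last term is real antisymmetric, so its diagonal vanishes. By
\eqref{corner}, passing from $k$ to $k+1$ thus adds $v^{(k)}\cdot d\theta^{(k)}$
to $\frac1{2\pi\ii}\Tr(v^{(k)}a_k^{-1}da_k)$. This gives
$a^*\alpha=v\cdot d\theta$. The pullback of $\omega$ is then nondegenerate, so
the map is a diffeomorphism.
\end{proof}

A point $x\in g\Lambda_v\cap\Lambda_w$ therefore corresponds to a solution of
\begin{equation}\label{meet}
g\,a(v,\theta)=a(w,\theta')\,\ee(\varphi)\,,\qquad
\theta,\theta'\in\R^N,\quad\varphi\in\R^n\,,
\end{equation}
unique modulo integers. In the transverse case, we choose these real lifts
smoothly along each branch, in such a way that
$\theta(x)-\theta(x_0)=\delta\theta(x)$ and
$\theta'(x)-\theta'(x_0)=\delta\theta'(x)$. We then set
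\begin{equation}
S(x)=w\cdot\theta'-v\cdot\theta+\lambda\cdot\varphi\,.
\end{equation}

\begin{prop}\label{areaprop}
We have $\eta(x)\equiv S(x)-S(x_0)$ modulo $\Z$, and
$dS=\theta'\cdot dw-\theta\cdot dv$ along each branch.
\end{prop}
\begin{proof}
Lift the two paths to $U(n)$ by $g\,a(v,\cdot)$ and $a(w,\cdot)$, and close
them up into a loop using the segments $a(w,\theta')\ee(r\varphi)$,
$0\leq r\leq1$, above $x$ and $x_0$. By Proposition \ref{angleprop}, the
integral of $\alpha$ over this loop is $S(x_0)-S(x)$. The disk also lifts to
$U(n)$. The boundary of its lift differs from our loop by a loop in $T_n$,
which changes the integral by an element of $\lambda\cdot\Z^n\subset\Z$.
Stokes' theorem gives the first claim. For the second, pull back $\alpha$ by
both sides of \eqref{meet} to get
$v\cdot d\theta=w\cdot d\theta'+\lambda\cdot d\varphi$.
\end{proof}

\section{Gelfand-Zetlin bases}\label{bassec}

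In this section, we write the matrix elements as integrals of products of
minors.

\subsection{Coherent states}

Let $\psi$ be a unit highest weight vector of the representation $V(\nu)$ of
$U(k)$, and let $\mnr{j}$ denote the upper-left $j\times j$ minor. One can
realize $\psi$ as a tensor product of highest weight vectors of the exterior
powers of $\C^k$, twisted by a power of the determinant. With $\nu_{k+1}=0$,
this gives
\begin{equation}\label{phi}
\phi_\nu(u):=\langle u\psi,\psi\rangle
=\prod_{j=1}^k\mnr{j}(u)^{\nu_j-\nu_{j+1}}\,,\qquad u\in U(k)\,.
\end{equation}
The function $W(u)=\prod_j|\mnr{j}(u)|$ is at most $1$, with equality if and
only if $u\in T_k$. If $\nu=p\ell-\sigma^{(k)}$ with $\ell$ in a compact set
of regular vectors, there is $\beta>0$ such that for $p$ large enough,
\begin{equation}\label{bound}
|\phi_\nu|\leq W^{\beta p}\,.
\end{equation}
Near $T_k$, we have the following expansion.

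\begin{prop}\label{taylorprop}
Let $\nu=p\ell-\sigma^{(k)}$ with $\ell$ regular, and let $\tau\in T_k$. For
small $P,Q\in\uu(k)$, we have $\phi_\nu(e^{-Q}\tau e^P)=\tau^\nu Ae^{pF}$,
where $A$ and $F$ are smooth functions of $(\ell,\tau,P,Q)$ independent of
$p$. Moreover $A=1$ at $P=Q=0$, and up to terms of order three in $(P,Q)$,
\begin{equation}\label{taylor}
F=\Tr(\ell(P-Q))-\frac\pi2\big(|z|^2+|z'|^2-2z\cdot\overline{z'}\big)\,,
\end{equation}
where $z=z_\ell(\tau P\tau^{-1})$ and $z'=z_\ell(Q)$.
\end{prop}
\begin{proof}
As $\phi_\nu(u\tau)=\tau^\nu\phi_\nu(u)$, we may assume $\tau=1$. Near the
identity, set $f_\ell=\sum_j(\ell_j-\ell_{j+1})\log\mnr{j}$ for any
$\ell\in\R^k$. By \eqref{phi}, we can take $F=f_\ell(e^{-Q}e^P)$ and
$A=\exp(-f_{\sigma^{(k)}}(e^{-Q}e^P))$. Both sides of \eqref{taylor} are
linear in $\ell$, so it suffices to treat the projection $\ell=\Pi$ onto the
first $r$ coordinates, for which $f_\ell=\log\mnr{r}$. From
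$\log\det=\Tr\log$, the linear term is $\Tr(\Pi(P-Q))$, and the quadratic term
is
\begin{multline*}
\Tr\big[\Pi(\tfrac12P^2+\tfrac12Q^2-QP)\big]
-\tfrac12\Tr\big[(\Pi(P-Q))^2\big]\\
=\sum_{j\leq r<i}\big(\tfrac12P_{ji}P_{ij}+\tfrac12Q_{ji}Q_{ij}-Q_{ji}P_{ij}\big)\,.
\end{multline*}
Since $P$ and $Q$ are anti-Hermitian, this is \eqref{taylor}.
\end{proof}

\subsection{An integral formula}

From now on, $p$ is large and we write $\nu=pv_p$ and $\hat v=\hat v_p$, so
that
\begin{equation}
\nu^{(k)}=p\hat v^{(k)}-\sigma^{(k)}\qquad\text{for all }1\leq k\leq n\,.
\end{equation}
The matrices $b_k$ are those associated with $\hat v$. By construction of
$e_\nu$, there is a chain
$\C e_\nu=V_1\subset V_2\subset\cdots\subset V_n=V(p\lambda-\rho)$, where
$V_k$ is an irreducible representation of $U(k)$ with highest weight
$\nu^{(k)}$. Let $\psi_k\in V_k$ be a unit highest weight vector, with
$\psi_1=e_\nu$. Give $U(k)$ its Haar measure $dh_k$ of total mass $\dim V_k$,
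and set
\[
c_k=\langle b_k\psi_{k+1},\psi_k\rangle\,,\qquad a_1=1\,,\qquad
a_{k+1}=h_kb_k\quad\text{for }h_k\in U(k)\,.
\]
The corresponding objects for $\mu=pw_p$ and $\hat w=\hat w_p$ carry a prime,
and we take $\psi_n'=\psi_n$. Products over $k$ run from $1$ to $n-1$.

\begin{prop}\label{intprop}
We have
\begin{equation}\label{normint}
|c_k|^2=\int_{U(k)}\phi_{\nu^{(k)}}(h_k^{-1})\,
\phi_{\nu^{(k+1)}}(b_k^{-1}h_kb_k)\,dh_k\,.
\end{equation}
Setting $c=\prod_kc_k\overline{c_k'}$ and integrating over
$(h,h')\in\big(\prod_kU(k)\big)^2$, we also have
\begin{equation}\label{mainint}
c\,\langle ge_\nu,e_\mu\rangle=\int
\prod_k\phi_{\nu^{(k)}}(h_k^{-1}a_k)\;
\phi_{\nu^{(n)}}(a_n'^{-1}ga_n)\;
\prod_k\phi_{\mu^{(k)}}(a_k'^{-1}h_k')\;dh\,dh'.
\end{equation}
\end{prop}
\begin{proof}
As $V_k$ occurs only once in $V_{k+1}$, Schur orthogonality gives
\[
\int_{U(k)}\langle f,h_k\psi_k\rangle\,h_kb_k\psi_{k+1}\,dh_k=c_k\,f
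\qquad\text{for all }f\in V_k\,.
\]
Taking $f=\psi_k$ and pairing with $b_k\psi_{k+1}$ gives \eqref{normint}.
Taking $f=a_k\psi_k$ successively for $k=1,\dots,n-1$ gives
\[
c_1\cdots c_{n-1}\,e_\nu
=\int\prod_k\langle a_k\psi_k,h_k\psi_k\rangle\;a_n\psi_n\,dh\,.
\]
Apply $g$ and pair with the same formula for $e_\mu$ to get \eqref{mainint}.
\end{proof}

\section{Asymptotics of matrix elements}\label{asysec}

We now evaluate the integrals of Proposition \ref{intprop}. We regard
$(\hat v,\hat w)$ as a parameter in a small closed ball around $(v,w)$, and
all estimates are uniform in it. We use the $\hat v^{(k)}$-coordinates on the
Lie algebra of the variable $h_k$, and the $\hat w^{(k)}$-coordinates for
$h_k'$.

\subsection{Laplace's method}

Our only analytic tool is the following case of \cite[Th.\,7.7.5]{Hor90}. Let
$A$ and $F$ be smooth complex functions near $0\in\R^r$, depending smoothly on
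a parameter in a compact set. Assume that $F(Y)=-\frac\pi2Y^TBY+O(|Y|^3)$,
with $B$ symmetric and $\re B$ positive definite. Then over any small enough
ball around $0$, uniformly in the parameter,
\begin{equation}\label{laplace}
\int Ae^{pF}\,dY=(2/p)^{r/2}\big(A(0)\,(\det B)^{-1/2}+O(p^{-1})\big)\,,
\end{equation}
where the square root is continuous in $B$ and positive for real $B$.

Since $d_{k+1}+d_k=k^2=\dim\uu(k)$, the real-linear map
\begin{equation}
C_k:\uu(k)\to\C^{k^2}\,,\qquad
C_kY=\Big(z_{\hat v^{(k+1)}}(b_k^{-1}Yb_k),\ \overline{z_{\hat v^{(k)}}(Y)}\Big)
\end{equation}
is given in our coordinates by a square complex matrix.

\begin{prop}\label{normprop}
The density of $dh_k$ at the identity is $p^{d_k}(1+O(p^{-1}))$, and in
particular $\dim V_k=O(p^{d_k})$. The matrix $C_k$ is invertible, and
\begin{equation}\label{norm}
|c_k|^2=p^{d_k}(2/p)^{k^2/2}\,|\det C_k|^{-1}\,(1+O(p^{-1}))\,.
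\end{equation}
\end{prop}
\begin{proof}
By Schur orthogonality, $\int|\phi_{\nu^{(k)}}|^2dh_k=1$. The integrand is
$T_k$-invariant, and exponentially small away from $T_k$ by \eqref{bound}.
Near $T_k$, write $h_k=e^Pt$ with $t\in T_k$ and $P$ off-diagonal. By
\eqref{taylor}, the phase is $-\pi|z|^2$ to second order, with
$z\in\C^{d_k}$. So \eqref{laplace} shows that the integral is
$p^{-d_k}(1+O(p^{-1}))$ times the density at the identity. This is the first
claim.

By \eqref{bound}, the integrand of \eqref{normint} is exponentially small away
from the points where both $h_k$ and $b_k^{-1}h_kb_k$ are diagonal. By
Proposition \ref{borderprop}, the only such point is $h_k=1$. For the same
reason, $C_k$ is injective on $\uu(k)$. Set $h_k=e^Y$ and apply
\eqref{taylor} to both factors. The linear terms cancel by \eqref{corner}, and
the quadratic term is $-\frac\pi2|C_kY|^2$. By \eqref{darboux}, and by
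\eqref{corner} applied to a bracket, the Hermitian matrix
$C_k^T\overline{C_k}$ is real. It is therefore the matrix $B$ of this positive
definite form, so that $\det B=|\det C_k|^2>0$, and \eqref{laplace} gives
\eqref{norm}.
\end{proof}

\subsection{Factorization of the Hessian}\label{hesssec}

The arguments of the $2n-1$ factors in \eqref{mainint} are all diagonal if and
only if
\begin{equation}\label{crit}
h_k=a_kt_k\,,\qquad h_k'=a_k't_k'\,,\qquad ga_n=a_n's\,,
\end{equation}
for some $t_k=\ee(\theta^{(k)})$, $t_k'=\ee(\theta'^{(k)})$ and
$s=\ee(\varphi)$. The first two conditions give $a_n=a(\hat v,\theta)$ and
$a_n'=a(\hat w,\theta')$, and the third is then \eqref{meet}. These points are
thus in bijection with the points $x\in g\Lambda_{\hat v}\cap\Lambda_{\hat w}$.

Fix one of them, and replace $h_k,h_k'$ by $h_ke^{Y_k},h_k'e^{Y_k'}$. The
collection $Y$ of all the $Y_k$ and $Y_k'$ ranges over $\R^{2m}$, where
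\begin{equation}\label{dim}
m=\sum_{k<n}k^2=N+2\sum_{k<n}d_k\,.
\end{equation}
Label the factors by $r=k$, $n$ or $k'$, with $1\leq k<n$. The factor $r$
becomes $\phi_{p\ell_r-\sigma_r}(e^{-Q_r}\tau_re^{P_r})$ with the following
data, where $P_1=Q_{1'}=0$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccccc}
r&\ell_r&\sigma_r&\tau_r&P_r&Q_r\\\hline
k&\hat v^{(k)}&\sigma^{(k)}&t_k^{-1}&b_{k-1}^{-1}Y_{k-1}b_{k-1}&Y_k\\
n&\lambda&\rho&s&b_{n-1}^{-1}Y_{n-1}b_{n-1}&b_{n-1}'^{-1}Y_{n-1}'b_{n-1}'\\
k'&\hat w^{(k)}&\sigma^{(k)}&t_k'&Y_k'&b_{k-1}'^{-1}Y_{k-1}'b_{k-1}'
\end{array}
\]
Each variable occurs once among the $P_r$ and once among the $Q_r$, so
\eqref{corner} gives
\begin{equation}\label{cancel}
\sum_r\Tr(\ell_rP_r)=\sum_r\Tr(\ell_rQ_r)\,.
\end{equation}
Define two complex $m\times2m$ matrices by
\[
LY=\big(z_{\ell_r}(\tau_rP_r\tau_r^{-1})\big)_r\,,\qquad
RY=\big(z_{\ell_r}(Q_r)\big)_r\,.
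\]
By Proposition \ref{taylorprop} and \eqref{cancel}, the integrand of
\eqref{mainint} is $\big(\prod_r\tau_r^{p\ell_r-\sigma_r}\big)Ae^{pF}$, with
$A(0)=1$ and $F=-\frac\pi2Y^TB_xY+O(|Y|^3)$, where
\begin{equation}\label{factor}
B_x=L^T\overline L+\overline R^TR-L^T\overline R-\overline R^TL
=\begin{pmatrix}L\\-\overline R\end{pmatrix}^{\!T}
\begin{pmatrix}\overline L-\overline R\\L-R\end{pmatrix}.
\end{equation}
The maps $Y\mapsto P_r$ and $Y\mapsto Q_r$ are Lie algebra morphisms. Applying
\eqref{cancel} to a bracket and using \eqref{darboux}, we get
$\im(L^T\overline L)=\im(R^T\overline R)$. Hence the Hermitian matrix
$L^T\overline L+\overline R^TR$ is real, and $B_x$ is symmetric. Its real part
is the quadratic form $|(L-R)Y|^2$.

\begin{prop}\label{hessprop}
Set $K=(2\ii)^m(\det g)^{n-1}\prod_k\det C_k\,\overline{\det C_k'}$, which
does not depend on $x$. Then
\begin{equation}\label{hess}
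\det B_x=\pm K\,D(x)\prod_r\tau_r^{-2\sigma_r}\,.
\end{equation}
If the intersection is transverse at $x$, then $\re B_x$ is positive definite.
\end{prop}
\begin{proof}
Consider the first matrix in \eqref{factor}. If all the $\tau_r$ are replaced
by $1$, it becomes block diagonal, with blocks $C_k$ and $\overline{C_k'}$, up
to the order and signs of its rows. Conjugation by $\tau\in T_k$ multiplies
the $(i,j)$ entry of a matrix by $\tau_{ii}/\tau_{jj}$, and
\[
\prod_{i>j}\frac{\tau_{ii}}{\tau_{jj}}=\prod_j\tau_{jj}^{2j-k-1}
=\tau^{-2\sigma^{(k)}}(\det\tau)^{n-1}\,.
\]
Taking determinants in \eqref{meet} gives $\prod_r\det\tau_r=\pm\det g$. The
first matrix thus has determinant $\pm(2\ii)^{-m}K\prod_r\tau_r^{-2\sigma_r}$.

The second matrix has determinant $\pm(2\ii)^m$ times that of the real map
$L-R:\R^{2m}\to\C^m$. It remains to show that the latter is $\pm D(x)$. Make
the unipotent change of variables
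\[
\xi_k=Y_k-t_k^{-1}P_kt_k\,,\qquad\xi_k'=Y_k'-t_k'^{-1}Q_{k'}t_k'\,.
\]
The components $k$ and $k'$ of $(L-R)Y$ are $-z_{\hat v^{(k)}}(\xi_k)$ and
$z_{\hat w^{(k)}}(t_k'\xi_k't_k'^{-1})$. Up to rotations, these are the
off-diagonal coordinates of $\xi_k$ and $\xi_k'$. So $L-R$ is block
triangular, and up to sign its determinant is that of its component $n$
restricted to the diagonal matrices $\xi_k=2\pi\ii\,\dot\theta^{(k)}$ and
$\xi_k'=2\pi\ii\,\dot\theta'^{(k)}$.

On these, $P_{k+1}=b_k^{-1}(t_k^{-1}P_kt_k+\xi_k)b_k$ is the recursion
\eqref{recursion} with $\hat v$ fixed. Hence $P_n=a_n^{-1}\dot a_n$, the dot
denoting the derivative in the direction $\dot\theta$, and likewise
$Q_n=a_n'^{-1}\dot a_n'$. As $ga_n=a_n's$, the component $n$, namely
$z_\lambda(sP_ns^{-1})-z_\lambda(Q_n)$, is the vector
\[
\sum_j\dot\theta_j\,g_*\partial_{\theta_j}
-\sum_j\dot\theta_j'\,\partial_{\theta_j}\in T_xX
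\]
in the Darboux coordinates attached to $a_n'$. In such coordinates, the
determinant of $2N$ vectors is, up to sign, the Pfaffian of their symplectic
products. Both families of vectors are isotropic, so this Pfaffian is
$\pm\det\big(\omega(g_*\partial_{\theta_j},\partial_{\theta_k})\big)=\pm D(x)$
by Proposition \ref{angleprop}. This proves \eqref{hess}. In the transverse
case these vectors form a basis, so $D(x)\neq0$, the map $L-R$ is invertible,
and $\re B_x$ is positive definite.
\end{proof}

\subsection{Proof of Theorem \ref{mainth}}

Let $\mathcal W$ be the product of the values of $W$ at the $2n-1$ arguments
in \eqref{mainint}. It is a continuous function of $(\hat v,\hat w,h,h')$ on a
compact set, it is at most $1$, and it equals $1$ exactly at the points
\eqref{crit}. By \eqref{bound}, the integrand has modulus at most
$\mathcal W^{\beta p}$. By Proposition \ref{normprop}, both $|c|^{-1}$ and the
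total mass of $dh\,dh'$ grow at most polynomially in $p$.

If $g\Lambda_v\cap\Lambda_w=\emptyset$, then $\mathcal W<1$ for the parameter
$(v,w)$. Hence $\sup\mathcal W<1$ once the ball of parameters is small enough,
and \eqref{decay} follows.

Assume now that the intersection is transverse and nonempty. Outside small
balls around the points \eqref{crit}, the integral is exponentially small for
the same reason. On each ball, we apply \eqref{laplace} in dimension $2m$. By
Proposition \ref{normprop} and \eqref{dim}, the density of $dh\,dh'$ at the
centre is $p^{m-N}(1+O(p^{-1}))$. We get
\[
c\,\langle ge_\nu,e_\mu\rangle=2^mp^{-N}\Big(\sum_x
(\det B_x)^{-1/2}\prod_r\tau_r^{p\ell_r-\sigma_r}+O(p^{-1})\Big)\,,
\]
where $x$ runs over $g\Lambda_{\hat v}\cap\Lambda_{\hat w}$. On the other
hand, \eqref{norm} and \eqref{dim} give
\[
|c|=2^mp^{-N/2}|K|^{-1/2}(1+O(p^{-1}))\,.
\]
From the table of Section \ref{hesssec}, we read
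\[
\prod_r\tau_r^{p\ell_r-\sigma_r}=e^{2\pi\ii\,pS(x)}\chi(x)\,,\qquad
\chi(x)=e^{-2\pi\ii\,(\sigma\cdot(\theta'-\theta)+\rho\cdot\varphi)}\,,
\]
and $\chi(x)^2=\prod_r\tau_r^{-2\sigma_r}$. Setting
$\gamma(x)=\chi(x)\,|KD(x)|^{1/2}(\det B_x)^{-1/2}$, we obtain
\[
\frac c{|c|}\,p^{N/2}\langle ge_\nu,e_\mu\rangle
=\sum_x\frac{\gamma(x)\,e^{2\pi\ii\,pS(x)}}{|D(x)|^{1/2}}+O(p^{-1})\,.
\]
By \eqref{hess}, $\gamma(x)^2=\pm|K|/K$. Hence $|\gamma(x)|=1$, and
$\gamma(x)/\gamma(x_0)$ is a fourth root of unity $\ii^{\,\kappa(x)}$. This
ratio is a continuous function of $(\hat v,\hat w)$ alone, so it is constant
along each branch. Dividing by $\gamma(x_0)e^{2\pi\ii\,pS(x_0)}$ and using
Proposition \ref{areaprop}, we get \eqref{mainfla}.

Finally, move the parameter from $(v_p,w_p)$ to $(\hat v_p,\hat w_p)$. By the
formula for $dS$ in Proposition \ref{areaprop}, this adds
$\varepsilon(x)+O(p^{-1})$ to $p(S(x)-S(x_0))$, while $D(x)$ changes by
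$O(p^{-1})$. This gives \eqref{mainfla2}. \qed

\subsection{Necessity of the shift}\label{shiftsec}

We show, independently of the above, that $\varepsilon(x)$ cannot be dropped
from \eqref{mainfla2}. Take $n=2$, $\lambda=(1,0)$, $v=1/4$, $w=1/2$ and
$g=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.
Then $V(p\lambda-\rho)$ is the space of homogeneous polynomials of degree
$p-1$ in two variables, and $e_\nu$ is proportional to
$\zeta_1^\nu\zeta_2^{p-1-\nu}$. For $p=2j+1$, take $pw_p=j$ and take
$pv_p=\nu$ odd, with $\nu/p\to1/4$. As $g^{-1}e_j$ is proportional to
$(\zeta_1^2-\zeta_2^2)^j$, we have $\langle ge_\nu,e_j\rangle=0$.

On the other hand, $X$ is the unit sphere of $\R^3$ with its area normalized
to $1$, and $M=(1+x_3)/2$, $g_*M=(1+x_1)/2$. The circles $g\Lambda_v$ and
$\Lambda_w$ meet transversally at two points. Let $\mathcal A(v',w')$ be the
area of $\{g_*M\leq v',\,M\leq w'\}$. By Archimedes' theorem,
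$\mathcal A(v',1/2)=v'/2$, and $\partial_{w'}\mathcal A(1/4,1/2)=1/3$ is the
fraction of the equator on which $x_1\leq-1/2$. Since $w_p=1/2-1/(2p)$,
\[
p\,\mathcal A(v_p,w_p)=\frac\nu2-\frac16+o(1)\,.
\]
For any choice of paths and disk on the unshifted circles, the two values of
$p\eta$ differ by $\pm p\,\mathcal A(v_p,w_p)$ modulo $\Z$. The ratio of the
two exponentials $e^{2\pi\ii\,p\eta}$ thus approaches $-e^{\pm\pi\ii/3}$,
which is not a fourth root of unity. Without $\varepsilon(x)$, the sum in
\eqref{mainfla2} would therefore stay away from $0$ for every choice of
$\kappa$, although the matrix element vanishes.

\end{document}
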